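\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\cmp}{cmp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{Invariant Choice and the Minimality of the Nash Bargaining Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how much of Nash's bargaining theorem survives when the only rationality requirement is the Chernoff axiom (Sen's $\alpha$). Our main result concerns finite menus from an arbitrary set of alternatives. If a choice function satisfies this axiom and is invariant under a family of commuting transformations, then it contains the maximizers of a complete and transitive relation with the same invariance. For non-convex bargaining problems, it follows that every efficient, scale invariant, and continuous solution satisfying the Chernoff axiom contains a weighted Nash solution. We characterize all such solutions, as well as the path-independent ones among them.
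\end{abstract}

\section{Introduction}

A group that must select among feasible utility vectors may want its decisions to be independent of the units of utility and consistent across feasible sets. \citet{nash1950bargaining} showed that these two demands, with efficiency and symmetry, lead to the maximization of the product of utilities. Many characterizations in social choice and decision theory share this structure: A rationality axiom produces an ordering, and an invariance axiom determines its functional form.

For set-valued choice, the usual rationality axiom is that of \citet{arrow1959rational}, which has two halves. The Chernoff axiom says that a chosen outcome remains chosen when other outcomes are removed. The dual Chernoff axiom restricts what may happen when outcomes are added. \citet{nakada2025} observed that the second half is hard to defend if the group weighs several criteria. They replaced it with two weaker expansion axioms, obtained the \textit{coarse Nash solutions}, and showed that each of these contains a weighted Nash solution.

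Their axioms still require every rejected outcome to be beaten by one particular rival, according to a transitive relation. A group with several criteria need not behave in this way. Suppose that it is undecided between two distributions of bargaining power, and accepts any outcome that is best for one of them. It may accept $b$ from $\{a,b\}$ by the first criterion and from $\{b,c\}$ by the second, and yet reject $b$ from $\{a,b,c\}$. This rule satisfies the Chernoff axiom, but no binary relation generates it.

We therefore drop the expansion axioms altogether. Can a group then escape from the Nash product? More generally, do the functional forms derived from invariance axioms depend on the assumption that choice maximizes something?

Our main result answers these questions for every commutative invariance axiom at once. Take any set of alternatives and any family of commuting transformations of it. Theorem \ref{thm:invariant} shows that \textit{every invariant choice function satisfying the Chernoff axiom contains the maximizers of an invariant ordering}. It also identifies the slightly weaker condition that is necessary and sufficient for this conclusion. No continuity or monotonicity is assumed. Thus, weakening Arrow's axiom to the Chernoff axiom allows a rule to choose more than an invariant ordering does, but never to depart from all such orderings. The corresponding fact was known for binary relations \citep{caradonna2024}. That fact does not suffice here, because the decisive rejections may occur only in large menus. Besides bargaining, the theorem applies to utilitarianism and to choice under background risk.

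We then return to the bargaining problem, maintaining efficiency, scale invariance, and continuity. Theorem \ref{thm:chernoff} characterizes all solutions that satisfy the Chernoff axiom, and each of them contains a weighted Nash solution. Theorem \ref{thm:expansion} separates the roles of the two expansion axioms of \citet{nakada2025}. In particular, the path-independent solutions are those that collect the maximizers of a closed family of homogeneous welfare functions that is stable under changes of units. Two characterizations follow. The dual Chernoff axiom singles out the weighted Nash solutions without help from the Chernoff axiom. Path independence singles out the Nash solution once equal division is required in a single problem.

Section \ref{sec:setup} sets out the model and the axioms. Section \ref{sec:sub} presents the general theorem, and Section \ref{sec:solutions} applies it to bargaining. Section \ref{sec:lit} compares the results with earlier work, and Section \ref{sec:con} closes with open questions. The longer proofs are in the Appendix.

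\section{The bargaining problem}\label{sec:setup}

The players are $N=\{1,\dots,n\}$ with $n\ge2$, and the disagreement point is the origin. For $x,y\in\R^n$, we write $x\ge y$ (resp.\ $x\gg y$) if the weak (resp.\ strict) inequality holds in each coordinate. Coordinatewise products and quotients are denoted by $x*y$ and $x/y$, and $\one=(1,\dots,1)$. For $Z\subseteq\R^n_{++}$, let $\cmp Z=\{y\in\R^n_{++}\mid y\le z\text{ for some }z\in Z\}$.

A \textit{problem} is a set $S=\cmp Z$, where $Z$ is a nonempty compact subset of $\R^n_{++}$. It need not be convex.\footnote{This is how we read the compactness assumption of \citet{nakada2025}. It guarantees that a weighted Nash product attains its maximum even when some weights are zero.} The set of problems is $\B$. A \textit{solution} is a map $F$ on $\B$ with $\emptyset\ne F(S)\subseteq S$ for all $S$. We write $F'\subseteq F$, and say that $F$ \textit{contains} $F'$, if $F'(S)\subseteq F(S)$ for all $S\in\B$.

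Let $\Delta_N=\{w\in\R^n_+\mid\sum_i w_i=1\}$. For $w\in\Delta_N$, put $G_w(x)=\prod_i x_i^{w_i}$. The \textbf{weighted Nash solution} $F^w$ is given by $F^w(S)=\argmax_{x\in S}G_w(x)$, and equal weights give the \textbf{Nash solution}. The following three axioms, taken from \citet{nakada2025}, will be called the \textit{basic axioms}.

\begin{description}
\item[Efficiency.] If $x\in F(S)$, then no $y\in S$ satisfies $y\gg x$, and every $y\in S$ with $y\ge x$ belongs to $F(S)$.
\item[Scale Invariance.] $F(a*S)=a*F(S)$ for every $a\in\R^n_{++}$.
\item[Continuity.] If $S^k\to S$ in the Hausdorff metric, $x^k\in F(S^k)$, and $x^k\to x\in S$, then $x\in F(S)$.
\end{description}

We consider four rationality axioms, in which $S$ and $T$ range over $\B$.

\begin{description}
\item[Chernoff Axiom.] If $S\subseteq T$, then $F(T)\cap S\subseteq F(S)$.
\item[Dual Chernoff Axiom.] If $S\subseteq T$ and $F(T)$ meets $S$, then $F(S)\subseteq F(T)$.
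\item[Weak Dual Chernoff Axiom.] $F(S)\cap F(T)\subseteq F(S\cup T)$.
\item[Independence of Irrelevant Expansions (IIE).] If $F(T)\subseteq S\subseteq T$, then $F(S)\subseteq F(T)$.
\end{description}

The first two together form Arrow's axiom. The first, third, and fourth are the rationality axioms of \citet{nakada2025}. We call $F$ \textit{path independent} if it satisfies the Chernoff axiom and IIE, since on finite menus this conjunction is equivalent to the condition of \citet{plott1973}; see \citet{moulin1985}.

One might try to weaken the Chernoff axiom further, by asking only that \textit{some} surviving choice be chosen again. In our setting, nothing is gained by doing so.

\begin{proposition}\label{prop:weak}
Let $F$ satisfy \textit{efficiency} and \textit{continuity}. Suppose that $F(S)\cap F(T)\neq\emptyset$ whenever $S\subseteq T$ and $F(T)$ meets $S$. Then $F$ satisfies the \textit{Chernoff axiom}. In particular, this holds if $F$ satisfies the \textit{dual Chernoff axiom}.
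\end{proposition}

\begin{proof}
Let $S\subseteq T$ and $x\in F(T)\cap S$. For $\theta\in(0,1)$, put $S_\theta=\theta S\cup\cmp\{x\}$. By assumption, there is $y\in F(S_\theta)\cap F(T)$. If $y\in\theta S$, then $y/\theta\in T$ and $y/\theta\gg y$, contrary to efficiency. Hence $y\le x$, and efficiency gives $x\in F(S_\theta)$. Letting $\theta\to1$, we obtain $x\in F(S)$.
\end{proof}

\section{Subrationalizability}\label{sec:sub}

In this section, $X$ is an arbitrary nonempty set. A \textit{menu} is a nonempty finite subset of $X$. A \textit{choice function} $C$ assigns a nonempty set $C(P)\subseteq P$ to every menu $P$. It satisfies the Chernoff axiom if $C(Q)\cap P\subseteq C(P)$ whenever $P\subseteq Q$.

An \textit{ordering} is a complete and transitive relation. An ordering $\succsim$ \textit{subrationalizes} $C$ if
\[
\{x\in P\mid x\succsim y\text{ for all }y\in P\}\subseteq C(P)\quad\text{for every menu }P.
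\]

Let $\Gamma$ be a family of maps from $X$ to itself, not necessarily injective or surjective. We call $C$ and $\succsim$ \textit{$\Gamma$-invariant} if, respectively,
\[
x\in C(P)\iff g(x)\in C(g(P)),\qquad\qquad x\succsim y\iff g(x)\succsim g(y)
\]
for all $g\in\Gamma$, all menus $P$, and all $x,y\in P$. The family is \textit{commutative} if $g\circ h=h\circ g$ for all $g,h\in\Gamma$. Scale invariance, homotheticity, quasi-linearity, and stationarity of choice among dated rewards are all of this kind.

Our main result is the following.

\begin{theorem}\label{thm:invariant}
Let $\Gamma$ be commutative, and let $C$ be a $\Gamma$-invariant choice function. The following statements are equivalent.
\begin{itemize}
\item[(1)] Every menu $P$ has an element $x$ such that $x\in C(Q)$ whenever $x\in Q\subseteq P$.
\item[(2)] $C$ is subrationalized by a $\Gamma$-invariant ordering.
\end{itemize}
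In particular, (2) holds whenever $C$ satisfies the \textit{Chernoff axiom}.
\end{theorem}

Condition (1) is the classical condition for subrationalizability by some ordering \citep{deb1983,moulin1985}. The content of the theorem is that this ordering can be made invariant. Since the maximizers of an invariant ordering form an invariant choice function satisfying the Chernoff axiom, every minimal choice function with these two properties is fully rational.

The idea of the proof is as follows. Call a set \textit{unavoidable} if something in it is chosen from every menu that meets it. By compactness, it suffices to treat finitely many copies of a lattice $\Z^d$. A non-invariant subrationalization yields unavoidable sets with arbitrarily large spherical holes. Seen from the edges of these holes, the sets converge to an unavoidable set lying in a half-space. Unions of its translates are the upper contour sets of a function that represents an invariant ordering. The ties left by this function form problems of the same kind but of smaller size, and are broken by induction.

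When the alternatives can be added and a numeraire is available, the theorem yields an additive index. Write $x\rhd y$ if $y\notin C(\{x,y\})$.

\begin{corollary}\label{cor:additive}
Let $(X,+)$ be a commutative monoid and $e:(\R,+)\to X$ a monoid homomorphism. Let $C$ satisfy the \textit{Chernoff axiom} and be invariant under all maps $x\mapsto x+a$. Suppose that $e(t)\rhd e(s)$ whenever $t>s$, and that each $x$ satisfies $e(t)\rhd x\rhd e(-t)$ for some $t$. Then there is an additive function $\varphi:X\to\R$ with $\varphi(e(t))=t$ such that, for every menu $P$, the set $C(P)$ contains a maximizer of $\varphi$ on $P$.
\end{corollary}

\begin{proof}
Take $\succsim$ from Theorem \ref{thm:invariant}, with asymmetric part $\succ$. Then $x\rhd y$ implies $x\succ y$. Hence $\varphi(x)=\sup\{t\mid x\succsim e(t)\}$ is finite, $\varphi(e(t))=t$, and $e(t)\succ x\succ e(s)$ whenever $t>\varphi(x)>s$. If $s<\varphi(x)$ and $s'<\varphi(y)$, invariance gives $x+y\succ e(s)+y\succ e(s+s')$. Thus $\varphi(x+y)\ge\varphi(x)+\varphi(y)$, and the reverse inequality follows in the same way. Finally, $\varphi(x)>\varphi(y)$ implies $x\succ y$, so a $\succsim$-best element of $P$ maximizes $\varphi$ on $P$. It belongs to $C(P)$.
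\end{proof}

\begin{example}\label{ex:util}
Let $X=\R^n$. Suppose that $C$ satisfies the Chernoff axiom, is invariant under translations, and is Paretian, that is, $x\gg y$ implies $x\rhd y$. Apply Corollary \ref{cor:additive} with $e(t)=t\one$. The additive function $\varphi$ is nonnegative on $\R^n_{++}$, and is therefore linear. Thus there is $w\in\Delta_N$ such that, from every menu, $C$ chooses a maximizer of the weighted utilitarian sum $w\cdot x$.

Since menus are finite, the set of such weights is closed. If $C$ is also invariant under all maps $x\mapsto a*x$ with $a\gg0$, then this set contains, with $w$, the normalization of each $a*w$. It therefore contains a vertex of $\Delta_N$: Some fixed individual always has one of her best alternatives chosen.
\end{example}

\begin{example}\label{ex:risk}
Let $X$ be the set of distributions on $\R$ with bounded support, where $\mu+\nu$ is the distribution of the sum of independent draws and $e(t)$ is the point mass at $t$. Suppose that $C$ satisfies the Chernoff axiom and is unaffected by adding an independent background risk to all alternatives. Suppose also that $\mu+e(\varepsilon)\rhd\nu$ whenever $\varepsilon>0$ and $\mu$ weakly first-order dominates $\nu$. Then the function $\varphi$ of Corollary \ref{cor:additive} is monotone in first-order dominance.

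By Theorem 1 of \citet{mu2024}, every monotone additive $\varphi$ with $\varphi(e(t))=t$ has the form $\int K_a\,dm(a)$ for a probability measure $m$ on $[-\infty,\infty]$. Here $K_a(\mu)=a^{-1}\log\int\exp(at)\,d\mu(t)$, extended by continuity to $a=0,\pm\infty$. Thus one mixture of CARA certainty equivalents has a maximizer chosen from every menu, although $C$ need not come from a preference.
\end{example}

\begin{example}\label{ex:noncomm}
Commutativity cannot be omitted. On $\R^2$, let $C$ choose the maximizers of $2x_1+x_2$ together with those of $x_1+2x_2$. This rule satisfies the Chernoff axiom and is invariant under translations and under the exchange of coordinates. An ordering with both invariances is indifferent between $(1,0)$ and $(0,1)$, and hence among $(1,-1)$, $(0,0)$, and $(-1,1)$. But $C$ rejects $(0,0)$ from this menu.

Note also that the ordering represented by $x_1+x_2$ is translation invariant and respects every binary rejection made by $C$, yet does not subrationalize $C$. Extending the relation $\rhd$ is therefore not enough to prove Theorem \ref{thm:invariant}.
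\end{example}

\section{The mean-gain solutions}\label{sec:solutions}

We now describe the bargaining solutions that satisfy the Chernoff axiom. A \textbf{\textit{mean}} is a nondecreasing function $M:\R^n_{++}\to\R_{++}$ that is homogeneous of degree one and has $M(\one)=1$. Every mean satisfies
\[
\min_i\frac{y_i}{x_i}\le\frac{M(y)}{M(x)}\le\max_i\frac{y_i}{x_i}.
\]
Hence means are continuous, their pointwise convergence is locally uniform, and by the Arzel\`a--Ascoli theorem they form a compact metrizable space. We order means pointwise.

A move from $x$ to $y$ multiplies the players' utilities by the factors $y/x$, and a mean summarizes these factors in one number. The outcomes from which no move yields a gain in this sense are
\[
F^M(S)=\{x\in S\mid M(y/x)\le1\text{ for all }y\in S\}.
\]
This set may be empty. For the weighted geometric mean $M=G_w$, it is $F^w(S)$.

\begin{definition}
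For a set $\M$ of means, let $F^\M(S)=\bigcup_{M\in\M}F^M(S)$. We call $F^\M$ a \textbf{\textit{mean-gain solution}} if $\M$ is closed and $M\le G_w$ for some $M\in\M$ and $w\in\Delta_N$.
\end{definition}

\begin{theorem}\label{thm:chernoff}
A solution satisfies the \textit{Chernoff axiom} and the basic axioms if and only if it is a mean-gain solution. In particular, every such solution contains a weighted Nash solution.
\end{theorem}

The proof shows that the condition $M\le G_w$ is necessary, as well as sufficient, for a closed family of means to select something from every problem. It also gives a conclusion without continuity: There is $w$ such that $F(\cmp P)$ meets $F^w(\cmp P)$ for every nonempty finite set $P\subseteq\R^n_{++}$.

Next, we add the expansion axioms one at a time. For a mean $M$ and $a\in\R^n_{++}$, the mean
\[
M_a(y)=M(a*y)/M(a)
\]
is $M$ applied after a change in the units of utility. Note that $(M_a)_b=M_{a*b}$. A set $\M$ of means is \textit{unit-free} if $M_a\in\M$ for all $M\in\M$ and all $a\in\R^n_{++}$.

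\begin{theorem}\label{thm:expansion}
Let $F$ be a solution.
\begin{itemize}
\item[(1)] $F$ satisfies the basic axioms, the \textit{Chernoff axiom}, and \textit{IIE} if and only if there is a nonempty, closed, unit-free set $\M$ of means such that
\begin{equation}\label{eq:union}
F(S)=\bigcup_{M\in\M}\argmax_{x\in S}M(x)\quad\text{for all }S\in\B.
\end{equation}
\item[(2)] $F$ satisfies the basic axioms, the \textit{Chernoff axiom}, and the \textit{weak dual Chernoff axiom} if and only if $F=F^M$ for a mean $M$ such that $M\le G_w$ for some $w\in\Delta_N$.
\item[(3)] $F$ satisfies all the axioms in (1) and (2) if and only if $F=F^M$ for a mean $M$ such that $M(x*y)\ge M(x)M(y)$ for all $x,y$.
\end{itemize}
\end{theorem}

Part (3) is Theorem 1 of \citet{nakada2025} in different notation, their improving set being $\{\log y\mid M(y)>1\}$. Part (1) describes an arbitrator who entertains several welfare functions, each of which may compare utilities across players. She does not know the correct units for these comparisons, and accepts whatever is optimal for some function and some units. By Theorem \ref{thm:chernoff}, she always accepts the outcomes of one weighted Nash solution, whether or not a Nash product is among her welfare functions.

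The next results identify the Nash solutions within these classes.

\begin{corollary}\label{cor:nash}
Let $F$ satisfy the basic axioms. The following statements are equivalent.
\begin{itemize}
\item[(1)] $F$ is a weighted Nash solution.
\item[(2)] $F$ is minimal among the solutions satisfying the basic axioms and the \textit{Chernoff axiom}.
\item[(3)] $F$ satisfies the \textit{dual Chernoff axiom}.
\item[(4)] $F$ satisfies the \textit{Chernoff axiom}, and the set of pairs $(x,y)$ with $\{x,y\}\subseteq F(\cmp\{x,y\})$ has empty interior.
\end{itemize}
\end{corollary}

\begin{proof}
If $w\ne w'$, there is $y$ with $G_w(y)>1>G_{w'}(y)$, and the problem $\cmp\{\one,y\}$ shows that $F^w\not\subseteq F^{w'}$. Thus (1) and (2) are equivalent by Theorem \ref{thm:chernoff}. Clearly, (1) implies (3) and (4).

Assume (3) or (4). By Proposition \ref{prop:weak} and Theorem \ref{thm:chernoff}, $F=F^\M\supseteq F^w$ for some $\M$ and $w$. Suppose that $x\in F(S)\setminus F^w(S)$. Take $y\in F^w(S)$ and $\lambda>1$ with $G_w(\lambda x)<G_w(y)$.

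Under (3), let $T=S\cup\cmp\{\lambda x\}$. Since $y\in F^w(T)\subseteq F(T)$, the dual Chernoff axiom gives $x\in F(T)$, contrary to efficiency. Under (4), take $M\in\M$ with $x\in F^M(S)$. For all $(x',y')$ near $(\lambda x,y)$, we have $M(y'/x')<1$ and $G_w(x')<G_w(y')$. Both points are then chosen from $\cmp\{x',y'\}$, contrary to (4).
\end{proof}

For the last characterization, consider the problem $D=\cmp\{x\mid\sum_ix_i=n,\ x\ge\one/2\}$ of dividing $n$ dollars.

\begin{corollary}\label{cor:split}
The Nash solution is the only path-independent solution that satisfies the basic axioms and $F(D)=\{\one\}$.
\end{corollary}

\begin{proof}
The Nash solution has these properties. Conversely, take $\M$ as in \eqref{eq:union}, and let $G$ be the geometric mean with equal weights. For $M\in\M$ and any $x$, the mean $M_x$ belongs to $\M$ and so is maximized on $D$ at $\one$. Thus $M(x*z)\le M(x)$ for all $z\in D$.

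If $G(y)<1$, then $z=(y_i^{1/k})_{i\in N}$ lies in $D$ for large $k$, because $z\to\one$ and $k(\sum_iz_i-n)\to\sum_i\log y_i<0$. Applying the inequality $k$ times gives $M(y)\le1$. By homogeneity, $M\le G$ for every $M\in\M$. But then $1/M(x)=M_x(\one/x)\le1/G(x)$ as well. Hence $\M=\{G\}$.
\end{proof}

Two examples show that the classes in Theorem \ref{thm:expansion} (1) and (2) are strictly larger than the class of coarse Nash solutions. They use Lemma \ref{lem:means} (2) in the Appendix: For closed $\M$, we have $F^M\subseteq F^\M$ if and only if $M$ lies above some member of $\M$.

\begin{example}
Let $\M$ consist of the arithmetic means $A_v(y)=v\cdot y$ with $v\in\Delta_N$. This set is closed and unit-free, and the solution $F$ in \eqref{eq:union} chooses all weighted utilitarian optima. Suppose that $F$ contains a solution of the form $F^M$. Then $A_v\le M\le G_w$ for some $v$ and $w$. Comparing gradients at $\one$ gives $v=w$, and the inequality of arithmetic and geometric means forces $w$ to be a vertex of $\Delta_N$. Thus the only coarse Nash solutions contained in $F$ are the dictatorships. Since $\one\in F(D)$, the solution $F$ is not even a union of coarse Nash solutions. The example also shows that zero weights must be allowed in Theorem \ref{thm:chernoff}, even for anonymous solutions.
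\end{example}

\begin{example}
The harmonic mean $H(y)=n/\sum_iy_i^{-1}$ lies below the geometric mean and differs from it. Hence $F^H$ satisfies the axioms in Theorem \ref{thm:expansion} (2) and strictly contains the Nash solution. If $x\in D$ and $x\ne\one$, then $y=(x+\one)/2\in D$. Moreover, $\sum_ix_i/y_i<n$, since $t\mapsto2t/(1+t)$ is strictly increasing and strictly concave. Thus $F^H(D)=\{\one\}$. By Corollary \ref{cor:split}, $F^H$ violates IIE, and IIE cannot be replaced by the weak dual Chernoff axiom in that corollary.
\end{example}

\section{Related literature}\label{sec:lit}

The closest paper is \citet{nakada2025}, from which we take the model and the axioms. Their Proposition 2 shows that a coarse Nash solution contains a weighted Nash solution, by separating the convex hull of the improving set from the origin. The improving set exists, and is closed under addition, because of their two expansion axioms. Theorem \ref{thm:chernoff} reaches the same conclusion with neither.

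Earlier characterizations of Nash solutions on non-convex domains assume single-valuedness \citep{zhou1997} or Arrow's axiom \citep{kaneko1980,peters2012}; see also \citet{ok1999}. \citet{xu2013} use weak versions of Sen's conditions $\alpha$ and $\beta$, which in their setting still imply rationalizability. On convex problems, the inclusion of a weighted Nash solution follows from Nash's own argument, which encloses each problem in a rescaled simplex. That argument does not reach maximizers of the Nash product that have no supporting hyperplane.

Theorem \ref{thm:invariant} belongs to the literature on extending a relation while preserving its structure \citep{aumann1962,demuynck2009}. \citet[Theorem 1]{caradonna2024} show that, for commuting transformations, binary data are consistent with an invariant ordering exactly when their closure under the transformations is acyclic. The extension of an invariant preorder, which is the core of that result, is the special case of Theorem \ref{thm:invariant} in which $C$ selects the maximal elements of the preorder on the set of its indifference classes. Example \ref{ex:util} is a non-binary counterpart of the characterizations of utilitarianism by \citet{daspremont1977} and \citet{roberts1980}, and of the veto theorem of \citet{blau1977}.

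The proof of Theorem \ref{thm:invariant} has relatives outside economics. Passing between large balls and half-spaces is a familiar device in symbolic dynamics \citep{boyle1997} and bootstrap percolation \citep{balister2016}. For a lattice acting on itself, the theorem is an ordinal counterpart of the tropical Nullstellensatz and Positivstellensatz \citep{grigoriev2018,akian2023}. These replace an arbitrary solution of a translation-invariant max-plus system by a linear one. We do not use these results, and our argument allows arbitrarily many orbits, which the ordering may have to rank in different directions.

For the arithmetic mean, the test defining $F^M$ is the proportional fairness of \citet{kelly1997}. Theorem \ref{thm:expansion} (2) parallels the characterization of binary choice by \citet{sen1971}. Theorem \ref{thm:expansion} (1) parallels the theorem of \citet{aizerman1981} that path-independent choice on a finite set collects the maximizers of several orderings. The additional conclusion here is that the orderings can be represented by continuous, monotone, and homogeneous functions. Our use of minimal means adapts the notion of a copoint in a finite convex geometry \citep{edelman1985}.

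\section{Concluding comments}\label{sec:con}

Under a commutative invariance axiom, the Chernoff axiom already guarantees an invariant rational selection. In bargaining, this determines what each half of Arrow's axiom contributes, given the basic axioms. The Chernoff axiom forces a solution to contain a weighted Nash solution, and the dual Chernoff axiom forces it to equal one. A group that wishes to depart from every weighted Nash solution must therefore give up either a basic axiom or the very weak consistency condition of Proposition \ref{prop:weak}.

We leave two questions open. The first is which non-commutative families satisfy the conclusion of Theorem \ref{thm:invariant}. The second is whether the representation \eqref{eq:union} holds for solutions defined only on convex problems, since our proof relies on unions of problems.

\begin{center}
\Large{\bf Appendix}
\end{center}
\appendix

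\section{Proof of Theorem \ref{thm:invariant}}

Statement (2) implies (1), because a best element of $P$ is best in every submenu containing it. Conversely, assume (1), and let
\[
C'(P)=\{x\in P\mid x\in C(Q)\text{ whenever }x\in Q\subseteq P\}.
\]
This is a choice function contained in $C$ that satisfies the Chernoff axiom. It is $\Gamma$-invariant, since the submenus of $g(P)$ containing $g(x)$ are exactly the images of the submenus of $P$ containing $x$. We may therefore assume that $C$ itself satisfies the Chernoff axiom.

A \textit{linear order} is an antisymmetric ordering. For any set $Y$, the orderings and the linear orders on $Y$ form compact subsets of $\{0,1\}^{Y\times Y}$.

\medskip
\textbf{Step 1}: On any set $Y$, a choice function $C$ satisfying the Chernoff axiom is subrationalized by a linear order.

If $Y$ is finite, successively pick $y_j\in C(Y\setminus\{y_1,\dots,y_{j-1}\})$, and rank $y_1$ first, $y_2$ second, and so on. If $y_j$ is the best element of $P$, then $P\subseteq Y\setminus\{y_1,\dots,y_{j-1}\}$, so $y_j\in C(P)$. For general $Y$, each menu imposes a closed condition on linear orders. Any finitely many of these conditions can be met by the finite case, so all can be met by compactness.

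\medskip
In Steps 2--4, let $Y=\Z^d\times K$, where $K$ is finite and nonempty. A vector $b\in\Z^d$ acts by the translation $(z,k)+b=(z+b,k)$. Let $C$ be a translation-invariant choice function on $Y$ satisfying the Chernoff axiom. Call $U\subseteq Y$ \textit{unavoidable} if $C(P)\cap U\ne\emptyset$ for every menu $P$ with $P\cap U\ne\emptyset$. Unions and translates of unavoidable sets are unavoidable. So are their limits, in the sense of pointwise convergence of indicator functions, because menus are finite.

\medskip
\textbf{Step 2}: If $d\ge1$, there are a unit vector $w\in\R^d$, an element $k_0\in K$, and an unavoidable set $U$ such that $(0,k_0)\in U$ and $w\cdot z\ge0$ for all $(z,k)\in U$.

Take a linear order from Step 1. Its upper contour sets are unavoidable. Fix a positive integer $r$, and consider two disjoint sets of the form $\{(z,k)\mid\|z-b\|\le r\}$ with $b\in\Z^d$, where the norm is Euclidean. Their union is finite, so it has a best element $p$. Let $V$ be the set of points ranked at least as high as $p$. Then $V$ is nonempty and unavoidable, and it misses the one of the two sets that does not contain $p$. Let $b$ be the center of that set.

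Choose $(y,k^r)\in V$ to minimize $\rho=\|y-b\|$, so that $\rho>r$. Put $U^r=V-y$ and $w^r=(y-b)/\rho$. Then $(0,k^r)\in U^r$. Every $(z,k)\in U^r$ satisfies $\|z+\rho w^r\|^2\ge\rho^2$, and hence
\[
w^r\cdot z\ge-\frac{\|z\|^2}{2\rho}\ge-\frac{\|z\|^2}{2r}.
\]
As $Y$ is countable, there is a subsequence of $r\to\infty$ along which $k^r$ is a constant $k_0$, $w^r\to w$, and $U^r\to U$ pointwise. These limits have the required properties.

\medskip
\textbf{Step 3}: Let $d\ge1$, and take $w$ and $U$ from Step 2. Define
\[
c_k=\inf\{w\cdot z\mid(z,k)\in U\}\in[0,\infty],\qquad u(z,k)=w\cdot z-c_k\in\R\cup\{-\infty\},
\]
where $\inf\emptyset=\infty$. Then, for every menu $P$, the set $C(P)$ contains a maximizer of $u$ on $P$.

We claim that, for each $t\in\R$,
\[
\{p\in Y\mid u(p)>t\}=\bigcup_{b\in\Z^d:\ w\cdot b>t}(U+b).
\]
If $(z-b,k)\in U$, then $w\cdot(z-b)\ge c_k$, so $u(z,k)\ge w\cdot b$. Conversely, if $u(z,k)>t$, there is $(y,k)\in U$ with $w\cdot y<w\cdot z-t$, and we may take $b=z-y$. This proves the claim, so $\{u>t\}$ is unavoidable. If $u$ is constant on $P$, there is nothing more to show. Otherwise, take $t$ strictly between the two largest values of $u$ on $P$.

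\medskip
\textbf{Step 4}: For all $d\ge0$, the choice function $C$ is subrationalized by a translation-invariant linear order on $\Z^d\times K$.

We use induction on $d$ and, for fixed $d$, on $|K|$. Step 1 covers $d=0$. Let $d\ge1$ and take $u$ from Step 3. For each nonempty level set $L_t=u^{-1}(t)$, where $t\in\R\cup\{-\infty\}$, and each menu $P\subseteq L_t$, define
\[
C_t(P)=\{p\in P\mid p\in C(P\cup Q)\text{ for every finite, possibly empty, }Q\subseteq\{u<t\}\}.
\]
This set is nonempty. Otherwise, each $p\in P$ is rejected from $P\cup Q_p$ for some such $Q_p$. By the Chernoff axiom, all of $P$ is then rejected from $P\cup\bigcup_{p\in P}Q_p$, contrary to Step 3. Moreover, $C_t$ inherits the Chernoff axiom, and translation by $b$ carries $(L_t,C_t)$ onto $(L_{t+w\cdot b},C_{t+w\cdot b})$.

We first order each level set. The set $L_{-\infty}$ is $\Z^d\times K'$, where $K'=\{k\mid c_k=\infty\}$ does not contain $k_0$. If it is nonempty, the induction hypothesis gives a translation-invariant linear order on it that subrationalizes $C_{-\infty}$.

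For the other levels, let $\Lambda=\{b\in\Z^d\mid w\cdot b=0\}$. Since $w\ne0$, this group is isomorphic to $\Z^{d'}$ for some $d'<d$. For real $t$ and each $k$, the set $\{z\mid(z,k)\in L_t\}$ is empty or a coset of $\Lambda$. Thus $L_t$, with the action of $\Lambda$, is a copy of $\Z^{d'}\times K_t$ for some $K_t\subseteq K$. By induction, $C_t$ is subrationalized by a $\Lambda$-invariant linear order. Choose such an order for one level set in each translation class, and transport it to the others by translation. This is well defined, because two translations that carry $L_t$ onto the same level set differ by an element of $\Lambda$.

Now rank the points of $Y$ first by $u$, and then by the orders within the level sets. This linear order is translation invariant. Let $p$ be the best element of a menu $P$, and let $t=u(p)$. Then $p\in C_t(P\cap L_t)$, and taking $Q=P\setminus L_t$ gives $p\in C(P)$.

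\medskip
\textbf{Step 5}: The general case.

Return to $X$, $\Gamma$, and $C$. Statement (2) imposes on an ordering one closed condition for each menu $P$, and one for each triple $(g,x,y)$. By compactness, it suffices to meet finitely many of them. Let $g_1,\dots,g_d$ be the maps involved in these conditions. Let $K\subseteq X$ be a nonempty finite set containing all the points involved, including $g(x)$ and $g(y)$ for each of the triples. It is enough to construct the ordering on $K$, since the other points can be placed in one indifference class at the bottom.

For $z\in\Z^d_+$, write $g^z=g_1^{z_1}\circ\dots\circ g_d^{z_d}$. For $(z,k)\in Y=\Z^d\times K$ and sufficiently large integers $m$, put
\[
\pi_m(z,k)=g^{z+(m,\dots,m)}(k).
\]
Let $\iota_j$ be the $j$th unit vector. By commutativity, $\pi_m(p+\iota_j)=g_j(\pi_m(p))$ and $\pi_{m+1}=g^{(1,\dots,1)}\circ\pi_m$. For a menu $R\subseteq Y$, define
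\[
\widehat C(R)=\{p\in R\mid\pi_m(p)\in C(\pi_m(R))\}.
\]
By the invariance of $C$, this set is the same for all large $m$, and $\widehat C$ is translation invariant. It is a choice function satisfying the Chernoff axiom. Step 4 gives a translation-invariant linear order $\unrhd$ that subrationalizes $\widehat C$.

Write $p\approx q$ if $\pi_m(p)=\pi_m(q)$ for all large $m$. This is a translation-invariant equivalence relation. Define
\[
p\succsim^*q\iff\text{for every }q'\approx q\text{ there is }p'\approx p\text{ with }p'\unrhd q'.
\]
This relation is transitive and translation invariant, and it depends only on the classes of $p$ and $q$. It is also complete: If $p\succsim^*q$ fails, then some $q'\approx q$ is ranked above every $p'\approx p$, so $q\succsim^*p$. For $x,y\in K$, set $x\succsim y$ if and only if $(0,x)\succsim^*(0,y)$.

If $x,y,g_j(x),g_j(y)\in K$, then $(0,g_j(x))\approx(\iota_j,x)$ and $(0,g_j(y))\approx(\iota_j,y)$. Hence $x\succsim y$ if and only if $g_j(x)\succsim g_j(y)$.

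Finally, let $x$ be a $\succsim$-best element of a menu $P\subseteq K$. For each $y\in P$, some point equivalent to $(0,x)$ is ranked at least as high as $(0,y)$. Let $p$ be the highest of these finitely many points. Then $p$ is the best element of $R=\{p\}\cup(\{0\}\times P)$, so $p\in\widehat C(R)$. For large $m$ and $h=g^{(m,\dots,m)}$, we have $\pi_m(p)=h(x)$ and $\pi_m(R)=h(P)$. Thus $h(x)\in C(h(P))$, and invariance gives $x\in C(P)$.
\qed

\section{Proof of Theorem \ref{thm:chernoff}}

\begin{lemma}\label{lem:means}
Let $\M$ be a closed set of means.
\begin{itemize}
\item[(1)] The possibly empty-valued map $F^\M$ satisfies the \textit{Chernoff axiom} and the basic axioms.
\item[(2)] For a mean $M$, we have $F^M\subseteq F^\M$ if and only if $M'\le M$ for some $M'\in\M$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The Chernoff axiom and scale invariance are immediate. Efficiency holds because $y\gg x$ implies $M(y/x)>1$, and $x'\ge x$ implies $M(y/x')\le M(y/x)$. For continuity, let $x^k\in F^{M^k}(S^k)$ with $M^k\in\M$, $S^k\to S$, and $x^k\to x\in S$. Along a subsequence, $M^k\to M\in\M$ locally uniformly. Each $y\in S$ is a limit of points $y^k\in S^k$, so $M(y/x)=\lim M^k(y^k/x^k)\le1$.

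(2) The if part is clear. Suppose that $F^M\subseteq F^\M$. For every finite $P\subseteq\{M\le1\}$, we have $\one\in F^M(\cmp(\{\one\}\cup P))$. Hence the closed set of those $M'\in\M$ with $M'\le1$ on $P$ is nonempty. By compactness, some $M'\in\M$ satisfies $M'\le1$ on all of $\{M\le1\}$. Homogeneity gives $M'\le M$.
\end{proof}

A mean-gain solution contains some $F^w$, so it is nonempty-valued. Lemma \ref{lem:means} (1) then proves the if part of the theorem. For the only-if part, let $F$ satisfy the axioms, and let $\M_F$ be the set of all means $M$ with $F^M\subseteq F$.

\medskip
\textbf{Step 1}: A mean $M$ belongs to $\M_F$ if and only if
\begin{equation}\label{eq:test}
\one\in F(\cmp(\{\one\}\cup P))\quad\text{for every finite }P\subseteq\{M<1\}.
\end{equation}
Consequently, $\M_F$ is closed.

Necessity is clear. Assume \eqref{eq:test}. By scale invariance, it suffices to show that $\one\in F^M(S)$ implies $\one\in F(S)$. Write $S=\cmp Z$ with $Z$ compact. Take finite sets $Z^k\subseteq Z$ converging to $Z$, and numbers $\theta_k\in(0,1)$ converging to $1$. Since $\theta_kZ^k\subseteq\{M<1\}$, the point $\one$ is chosen from $\cmp(\{\one\}\cup\theta_kZ^k)$. These problems converge to $S$, so $\one\in F(S)$.

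For closedness, let $M^k\to M$ with $M^k\in\M_F$. A finite subset of $\{M<1\}$ lies in $\{M^k<1\}$ for large $k$, so $M$ satisfies \eqref{eq:test}.

\medskip
\textbf{Step 2}: $F=F^{\M_F}$.

By definition, $F^{\M_F}\subseteq F$. Conversely, let $x\in F(S)$. By scale invariance, we may assume $x=\one$. Write $S=\cmp Z$ with $Z$ compact, and put
\[
M(y)=\min_{z\in Z}\max_{i\in N}\frac{y_i}{z_i}.
\]
Then $\{M\le1\}=S$, and efficiency gives $M(\one)=1$. Thus $M$ is a mean and $\one\in F^M(S)$. If $x'\in F^M(T)$, then $\one\in T/x'\subseteq S$. The Chernoff axiom gives $\one\in F(T/x')$, and so $x'\in F(T)$. Hence $M\in\M_F$.

\medskip
\textbf{Step 3}: $G_w\in\M_F$ for some $w\in\Delta_N$.

For a menu $P\subseteq\R^n_{++}$, put $C(P)=F(\cmp P)\cap P$. By efficiency, $C$ is a Paretian choice function. It satisfies the Chernoff axiom and is invariant under all maps $x\mapsto a*x$. Apply Example \ref{ex:util} in logarithmic coordinates. There is $w\in\Delta_N$ such that $C(P)$ contains a maximizer of $G_w$ on $P$ for every menu $P$. Continuity is not needed for this conclusion. If $P\subseteq\{G_w<1\}$, then $\one$ is the only maximizer on $\{\one\}\cup P$. Thus $G_w$ satisfies \eqref{eq:test}.

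\medskip
By Steps 1--3, $F$ is a mean-gain solution.
\qed

\section{Proof of Theorem \ref{thm:expansion}}

We begin with the if parts. Let $\M$ be nonempty, closed, and unit-free. A point $x$ maximizes $M$ on $S$ if and only if $x\in F^{M_x}(S)$, and $M\mapsto M_x$ is a bijection of $\M$. Hence \eqref{eq:union} defines the map $F^\M$, which is nonempty-valued and satisfies the axioms in Lemma \ref{lem:means} (1). If $F^\M(T)\subseteq S\subseteq T$, then each $M\in\M$ has the same maximum on $S$ as on $T$, which gives IIE. This proves the if part of (1).

Every $F^M$ satisfies the weak dual Chernoff axiom by its definition, so the if part of (2) follows from Theorem \ref{thm:chernoff}. The inequality in (3) says that $M\le M_a$ for all $a$. In that case $F^M=F^\M$, where $\M$ is the closure of $\{M_a\mid a\in\R^n_{++}\}$. This set is unit-free, so the if part of (3) follows as well.

For the only-if parts, let $F$ satisfy the Chernoff axiom and the basic axioms, and define $\M_F$ as in the proof of Theorem \ref{thm:chernoff}. Any mean above a member of $\M_F$ belongs to $\M_F$. Since $\M_F$ is compact, each chain in it has a lower bound in it. By Zorn's lemma, every member of $\M_F$ lies above a minimal member.

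\medskip
\textbf{Step 1}: If $F$ satisfies \textit{IIE} and $M$ is minimal in $\M_F$, then $M_a\in\M_F$ for all $a\in\R^n_{++}$.

Multiplying $a$ by a scalar does not change $M_a$, so assume $M(a)=1$. If $a\ge\one$, then $M_a\ge M$, and we are done. Suppose that $a_j<1$ for some $j$. By scale invariance, it suffices to show that $a\in F(S)$ for every problem $S$ with $a\in S\subseteq\{M\le1\}$.

Fix such an $S$ and a number $\lambda\in(1,1/a_j)$, and define
\[
M'(y)=\min\Big\{M(y),\ \max_{i\in N}\frac{y_i}{\lambda a_i}\Big\}.
\]
Since $\lambda a_j<1$, this is a mean. It satisfies $M'\le M$ and $M'(a)<M(a)$, so $M'\notin\M_F$. By \eqref{eq:test}, there is a finite set $P\subseteq\{M'<1\}$ with $\one\notin F(\cmp(\{\one\}\cup P))$. Put
\[
T=S\cup\cmp\big(\{\one\}\cup\{p\in P\mid M(p)<1\}\big),\qquad T'=T\cup\cmp\{\lambda a\}.
\]
Since $T\subseteq\{M\le1\}$, we have $\one\in F(T)$. Since $T'\supseteq\cmp(\{\one\}\cup P)$, the Chernoff axiom gives $\one\notin F(T')$. By IIE, $F(T')\not\subseteq T$. Thus $F(T')$ meets $\cmp\{\lambda a\}$, and efficiency gives $\lambda a\in F(T')$. By the Chernoff axiom, $\lambda a\in F(S\cup\cmp\{\lambda a\})$. Letting $\lambda\to1$, we obtain $a\in F(S)$ by continuity.

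\medskip
\textbf{Step 2}: If $F$ satisfies \textit{IIE}, then it has the form \eqref{eq:union}.

Let $\M$ be the set of means $M$ such that $M_a\in\M_F$ for all $a$. This set is closed, unit-free, and contained in $\M_F$. By Step 1, it contains all minimal members of $\M_F$. Hence $F^\M=F^{\M_F}=F$. We showed above that $F^\M$ is given by \eqref{eq:union}.

\medskip
\textbf{Step 3}: If $F$ satisfies the \textit{weak dual Chernoff axiom}, then $\M_F$ has a least member.

Let $M^1,M^2\in\M_F$. A finite subset of $\{\min(M^1,M^2)<1\}$ can be written as $P^1\cup P^2$ with $P^\ell\subseteq\{M^\ell<1\}$. The point $\one$ is chosen from both problems $\cmp(\{\one\}\cup P^\ell)$, and hence from their union. By \eqref{eq:test}, $\min(M^1,M^2)\in\M_F$. Thus $\M_F$ has only one minimal member, which lies below all the others.

\medskip
Step 2 proves (1). If $M$ is the least member of $\M_F$, then $F=F^M$, and $M\le G_w$ for any $w$ with $G_w\in\M_F$. This proves (2). If IIE holds as well, Step 1 gives $M_a\in\M_F$, and hence $M\le M_a$, for all $a$. This proves (3).
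\qed

\begin{thebibliography}{99}

\bibitem[Aizerman and Malishevski(1981)]{aizerman1981}
Aizerman, M. A., and A. V. Malishevski (1981). General theory of best variants choice: Some aspects. \textit{IEEE Transactions on Automatic Control} 26.

\bibitem[Akian et al.(2023)]{akian2023}
Akian, M., A. B\'ereau, and S. Gaubert (2023). The Nullstellensatz and Positivstellensatz for sparse tropical polynomial systems. arXiv:2312.05859.

\bibitem[Arrow(1959)]{arrow1959rational}
Arrow, K. J. (1959). Rational choice functions and orderings. \textit{Economica} 26.

\bibitem[Aumann(1962)]{aumann1962}
Aumann, R. J. (1962). Utility theory without the completeness axiom. \textit{Econometrica} 30.

\bibitem[Balister et al.(2016)]{balister2016}
Balister, P., B. Bollob\'as, M. Przykucki, and P. Smith (2016). Subcritical $\mathcal U$-bootstrap percolation models have non-trivial phase transitions. \textit{Transactions of the American Mathematical Society} 368.

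\bibitem[Blau and Deb(1977)]{blau1977}
Blau, J. H., and R. Deb (1977). Social decision functions and the veto. \textit{Econometrica} 45.

\bibitem[Boyle and Lind(1997)]{boyle1997}
Boyle, M., and D. Lind (1997). Expansive subdynamics. \textit{Transactions of the American Mathematical Society} 349.

\bibitem[Caradonna and Chambers(2024)]{caradonna2024}
Caradonna, P., and C. P. Chambers (2024). Revealed invariant preference. arXiv:2408.04573.

\bibitem[d'Aspremont and Gevers(1977)]{daspremont1977}
d'Aspremont, C., and L. Gevers (1977). Equity and the informational basis of collective choice. \textit{Review of Economic Studies} 44.

\bibitem[Deb(1983)]{deb1983}
Deb, R. (1983). Binariness and rational choice. \textit{Mathematical Social Sciences} 5.

\bibitem[Demuynck(2009)]{demuynck2009}
Demuynck, T. (2009). A general extension result with applications to convexity, homotheticity and monotonicity. \textit{Mathematical Social Sciences} 57.

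\bibitem[Edelman and Jamison(1985)]{edelman1985}
Edelman, P. H., and R. E. Jamison (1985). The theory of convex geometries. \textit{Geometriae Dedicata} 19.

\bibitem[Grigoriev and Podolskii(2018)]{grigoriev2018}
Grigoriev, D., and V. V. Podolskii (2018). Tropical effective primary and dual Nullstellens\"atze. \textit{Discrete \& Computational Geometry} 59.

\bibitem[Kaneko(1980)]{kaneko1980}
Kaneko, M. (1980). An extension of the Nash bargaining problem and the Nash social welfare function. \textit{Theory and Decision} 12.

\bibitem[Kelly(1997)]{kelly1997}
Kelly, F. (1997). Charging and rate control for elastic traffic. \textit{European Transactions on Telecommunications} 8.

\bibitem[Moulin(1985)]{moulin1985}
Moulin, H. (1985). Choice functions over a finite set: A summary. \textit{Social Choice and Welfare} 2.

\bibitem[Mu et al.(2024)]{mu2024}
Mu, X., L. Pomatto, P. Strack, and O. Tamuz (2024). Monotone additive statistics. \textit{Econometrica} 92.

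\bibitem[Nakada and Nakamura(2025)]{nakada2025}
Nakada, S., and K. Nakamura (2025). The coarse Nash bargaining solutions. arXiv preprint, November 2025.

\bibitem[Nash(1950)]{nash1950bargaining}
Nash, J. F. (1950). The bargaining problem. \textit{Econometrica} 18.

\bibitem[Ok and Zhou(1999)]{ok1999}
Ok, E. A., and L. Zhou (1999). Revealed group preferences on non-convex choice problems. \textit{Economic Theory} 13.

\bibitem[Peters and Vermeulen(2012)]{peters2012}
Peters, H., and D. Vermeulen (2012). WPO, COV and IIA bargaining solutions for non-convex bargaining problems. \textit{International Journal of Game Theory} 41.

\bibitem[Plott(1973)]{plott1973}
Plott, C. R. (1973). Path independence, rationality, and social choice. \textit{Econometrica} 41.

\bibitem[Roberts(1980)]{roberts1980}
Roberts, K. W. S. (1980). Interpersonal comparability and social choice theory. \textit{Review of Economic Studies} 47.

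\bibitem[Sen(1971)]{sen1971}
Sen, A. K. (1971). Choice functions and revealed preference. \textit{Review of Economic Studies} 38.

\bibitem[Xu and Yoshihara(2013)]{xu2013}
Xu, Y., and N. Yoshihara (2013). Rationality and solutions to nonconvex bargaining problems: Rationalizability and Nash solutions. \textit{Mathematical Social Sciences} 66.

\bibitem[Zhou(1997)]{zhou1997}
Zhou, L. (1997). The Nash bargaining theory with non-convex problems. \textit{Econometrica} 65.

\end{thebibliography}

\end{document}
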